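\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\area}{\mathrm{area}}
\newcommand{\Ints}{{\mathbb{Z}}}
\newcommand{\Ex}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb{P}}}

\title{Long Routes in Invariant Spatial Tree Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long must the routes between nearby points be, when a planar Poisson process is linked by an invariant tree?
Aldous (2021) showed that, for large $r$ and all $d \ge r$, a typical pair of points within distance $r$ has route length greater than $d$ with probability at least a constant times $r/d$.
We give a short self-contained proof, with explicit constants, from a parity argument and a union bound over paths.
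\end{abstract}

\section{Introduction}
A road network should be cheap to build and should offer short routes, and the conflict between these aims has been studied in models where the cities are random points \cite{kendall,lando}.
A tree has no redundant roads, and pays for this with long detours.
On the lattice, a result of Benjamini, Lyons, Peres and Schramm makes this precise. We quote it for comparison only.

\begin{Theorem}[{\cite[Theorem 14.3]{peres}, \cite[Exercise 4.48]{lyons}}]
\label{T:peres}
If the law of a random spanning tree of $\Ints^2$ is preserved by the lattice automorphisms, then the tree distance $D$ between two given neighbors has $\Pr(D \ge i) \ge 1/(8i)$ for every integer $i \ge 1$.
\end{Theorem}

Our subject is the Poisson version, due to Aldous \cite{aldous}.
A {\em tree-network} is a connected graph without circuits, whose vertices are points of the plane and whose edges are straight segments.
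The {\em route} between vertices $x$ and $y$ is the unique path joining them, and $\ell(x,y)$ denotes its Euclidean length.
Consider a random tree-network whose vertices include the points of a rate-$1$ Poisson process; further (Steiner) vertices are permitted.
Call it {\em invariant} if the joint law of the points and the network is preserved by Euclidean motions.

Let $D_r$ be the route length between a typical pair of Poisson points at distance at most $r$.
That is, for any square $A$, counting ordered pairs of Poisson points,
\begin{equation}
\Pr(D_r > d) = \frac{\Ex\, \#\{(x,y) : x \in A,\ 0 < |x-y| \le r,\ \ell(x,y) > d\}}{\pi r^2\, \area(A)} .
\label{def:D}
\end{equation}
The denominator is the mean number of such pairs with no condition on $\ell$, and by invariance the ratio does not depend on $A$.

\begin{Theorem}[\cite{aldous}]
\label{T1}
For suitable absolute constants $r_0 < \infty$ and $\beta > 0$, every invariant tree-network over the rate-$1$ Poisson process satisfies
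\[ \Pr(D_r > d) \ge \beta r/d \quad \mbox{ whenever } r_0 \le r \le d < \infty . \]
Consequently $\Ex D_r = \infty$ for all $r \ge r_0$.
\end{Theorem}

The proof in \cite{aldous}, the only earlier one we know, splits the points of a large square into two classes at a centroid of the tree.
Because nothing is known about the shape of the classes, it needs an isoperimetric estimate valid for all two-colorings of a randomly damaged grid in which both colors are common.
That estimate takes two contour arguments and a second moment bound, and must then be adapted to avoid a neighborhood of the centroid.
Aldous suggested that heavier percolation theory might yield a shorter proof.

In section \ref{sec:proofs} we prove Theorem \ref{T1}, with $r_0 = 15$ and $\beta = 10^{-7}$, without a centroid or an isoperimetric estimate.
Lay a square grid over the plane and choose a point in each occupied cell.
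A parity argument (Lemma \ref{L:path}) finds a grid path from the origin to infinity with the following property: when two chosen points face each other across the path, their route is at least as long as their distance from the origin.
A union bound (Lemma \ref{L:count}) shows that the path is unlikely to run mostly beside empty cells.
So among order $k^2$ neighboring pairs, order $k$ have routes longer than $k$ cell widths, and this ratio is the content of the theorem.

The closest antecedent of Lemma \ref{L:path} is an argument of Aronov et al.\ \cite[Theorem 1]{aronov}, who build on \cite{ebbers}: in a Steiner tree on points spaced around a circle, some route between consecutive points must go around the center.
(See \cite{raz} for an earlier bound on embedding cycles in trees.)
We detect ``going around'' by the usual device of counting crossings of a ray, and observe that in a grid such pairs can be found all along a path, interrupted only by empty cells.
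Lemma \ref{L:count} is a standard Peierls count; compare \cite[Proposition 5.8]{kesten} and the opening step in the proof of \cite[Lemma 2]{aldous}.
The use of cells of size comparable to $r$, and the final comparison of mean numbers of pairs, follow \cite{aldous}.
The proof below assumes none of these results.

\section{Proofs}
\label{sec:proofs}

\subsection{Technical lemmas}
Fix a real number $m > 0$.
The {\em grid} is the nearest-neighbor graph on $m\Ints^2$, and its open square faces are the {\em cells}.
Suppose each cell is labeled {\em occupied} or {\em empty}, and call a grid edge {\em good} if the two cells beside it are both occupied.
The first lemma is deterministic.

\begin{Lemma}
\label{L:path}
Consider a tree-network with a chosen vertex $x_\sigma \in \sigma$ for each occupied cell $\sigma$.
There is an infinite self-avoiding grid path from the origin such that, whenever $\sigma$ and $\tau$ are the two cells beside a good edge of the path,
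\[ \ell(x_\sigma,x_\tau) \ge |x_\sigma| . \]
\end{Lemma}

\begin{proof}
Let $H$ be the half-axis $[0,\infty) \times \{0\}$, which we also regard as a set of grid edges.
Say that a segment {\em crosses the axis} if exactly one of its endpoints is strictly above the horizontal axis, and that it {\em crosses $H$} if in addition it meets $H$.

Color the vertices of the tree black and white, in such a way that the ends of a tree edge differ in color exactly when that edge crosses $H$.
This is possible because there are no circuits: color one vertex and work outward.
Give each occupied cell $\sigma$ the color of $x_\sigma$, and color the empty cells white.
Let $B$ be the set of grid edges between cells of different colors.

As we go once around a grid vertex the color changes an even number of times, so $B$ has even degree everywhere.
The edge set $H$ has odd degree at the origin and nowhere else, and so the same is true of the symmetric difference $B \triangle H$.
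No finite graph has exactly one vertex of odd degree.
Hence the component of the origin in $B \triangle H$ is infinite and, being locally finite, contains an infinite self-avoiding path from the origin.

Let $e$ be a good edge of this path, between cells $\sigma$ and $\tau$.
The route from $x_\sigma$ to $x_\tau$ crosses $H$ an odd number of times if and only if $e \in B$.
The straight segment from $x_\tau$ back to $x_\sigma$ crosses $H$ if and only if $e \in H$.
Since $e \in B \triangle H$, the closed polygon formed by the route and the segment crosses $H$ an odd number of times.
But a closed polygon crosses the whole axis an even number of times, so this one meets both $H$ and the negative half-axis.
The closed disc with center $x_\sigma$ and radius $\ell(x_\sigma,x_\tau)$ contains the polygon, and so by convexity it contains the origin.
\end{proof}

The second lemma does not involve the tree. Write $Q_k = [-km,km]^2$.

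\begin{Lemma}
\label{L:count}
Suppose the cells are empty independently, each with probability $q \le 2^{-64}$, and let $k \ge 1$ be an integer.
With probability at least $1/2$, every self-avoiding grid path of $k$ edges that starts on the boundary of $Q_k$ has at least $k/2$ good edges.
\end{Lemma}

\begin{proof}
There are at most $8k \cdot 4^k$ such paths, and each has at most $2k$ cells beside it.
If more than $k/2$ edges of a path fail to be good then, since a cell has four sides, more than $k/8$ of those cells are empty.
Summing over the paths, and over the at most $2^{2k}$ choices for this set of empty cells, bounds the probability of failure by
\[ 8k \cdot 4^k \cdot 2^{2k} \cdot q^{k/8} \le 8k \cdot 16^{-k} \le 1/2 . \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Together, the two lemmas supply many long routes.

\begin{Lemma}
\label{L:pairs}
On the event in Lemma \ref{L:count}, for every tree-network and every choice of vertices $x_\sigma$ as in Lemma \ref{L:path}, there are at least $k$ ordered pairs $(\sigma,\tau)$ of occupied cells in $Q_{2k}$ that share a side and have $\ell(x_\sigma,x_\tau) > km$.
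\end{Lemma}

\begin{proof}
Take the path from Lemma \ref{L:path}, and consider the $k$ edges that follow its last vertex in $Q_k$.
They form a path starting on the boundary of $Q_k$, so at least $k/2$ of them are good.
Each has an endpoint outside $Q_k$ and an endpoint in $Q_{2k-1}$, so the cells beside it lie in $Q_{2k} \setminus Q_k$.
Thus each good edge gives two ordered pairs with $\ell(x_\sigma,x_\tau) \ge |x_\sigma| > km$.
\end{proof}

\paragraph{Completing the proof.}
Given $15 \le r \le d$, set
\[ m = r/\sqrt{5}, \qquad k = \lceil d/m \rceil \le 4d/r, \qquad p = (15/r)^2 \le 1 . \]
Mark each Poisson point with probability $p$, independently of the other marks and of the network.
(The marking serves only to make $\beta$ independent of $r$.)
Call a cell $\sigma$ occupied if it contains a marked point, and let $x_\sigma$ be any such point.
The marked points form a Poisson process of rate $p$, so the cells are empty independently with probability $e^{-pm^2} = e^{-45} < 2^{-64}$.

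Let $N$ be the number of ordered pairs $(x,y)$ of marked points with $x \in Q_{2k}$, $0 < |x-y| \le r$ and $\ell(x,y) > d$.
Points in cells sharing a side are within distance $\sqrt{5}\, m = r$, and $km \ge d$.
So Lemmas \ref{L:count} and \ref{L:pairs} give $\Pr(N \ge k) \ge 1/2$.
On the other hand, given the points and the network, both members of a pair are marked with probability $p^2$.
By (\ref{def:D}) with $A = Q_{2k}$,
\[ k/2 \le \Ex N = p^2 \cdot \pi r^2 (4km)^2 \, \Pr(D_r > d) = 16 \pi \cdot 225 \cdot 45 \cdot k^2 \, \Pr(D_r > d) . \]
Therefore
\[ \Pr(D_r > d) \ge \frac{1}{324000\, \pi k} \ge 10^{-7}\, \frac{r}{d} , \]
and integrating over $d \ge r$ gives $\Ex D_r = \infty$. \qed

\section{Remarks}

\subsection{What the proof uses}
Invariance enters only through (\ref{def:D}), so invariance under translations is enough.
The tree property enters only through the coloring in Lemma \ref{L:path}, so edges may pass over one another without forming a junction.
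The dependence of the tree on the points is harmless, because Lemma \ref{L:pairs} holds for all trees at once.

\subsection{Points at a prescribed distance}
Write $\rho(r)$ for the mean route length between Poisson points at distance exactly $r$.
Aldous \cite{aldous} asks whether $\rho(r) = \infty$ for almost all large $r$, and outlines a possible counter-example.
We do not settle this, but the same lemmas show that
\begin{equation}
\int_a^{a+16} \rho(r) \, dr = \infty \quad \mbox{ for every } a \ge 0 .
\label{window}
\end{equation}
Take $m = a+8$ and use no marking.
Call a cell $\sigma$ occupied if the open disc of radius $4$ about its center contains a Poisson point, and let $x_\sigma$ be such a point.
Then $q = e^{-16\pi} < 2^{-64}$, and chosen points in cells sharing a side are at a distance in $(a,a+16)$.
By Lemmas \ref{L:count} and \ref{L:pairs}, the mean number per unit area of ordered pairs at such a distance with route length exceeding $km$ is at least $(k/2)/(4km)^2 = 1/(32km^2)$.
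Since $\ell \ge m \sum_{k \ge 1} 1_{\{\ell > km\}}$, we obtain
\[ \int_a^{a+16} 2 \pi r \rho(r) \, dr \ge m \sum_{k \ge 1} \frac{1}{32km^2} = \infty , \]
which implies (\ref{window}).

\end{document}
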